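\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\EC}{\overline{\mathbb{C}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Disconnected Julia sets without point components]{RATIONAL MAPS WHOSE DISCONNECTED JULIA SETS HAVE NO POINT COMPONENTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we classify up to M\"obius conjugacy all rational maps whose Julia sets are disconnected and have no point components. They include the maps whose Julia sets are Cantor circles, which Qiu, Yang and Yin described up to topological conjugacy on the Julia sets. The complete invariant is a chain of two polynomials and finitely many Laurent polynomials with matching leading terms, and we determine exactly which chains occur. The classification assumes neither hyperbolicity nor local connectivity. Moreover, when the Julia components are locally connected, the dynamics on the Julia set is a factor of a Qiu--Yang--Yin model, and it is conjugate to this model exactly when every component is a Jordan curve.
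\end{abstract}

\subjclass[2020]{Primary 37F10; Secondary 37F20, 37F31}
\keywords{Julia sets, Cantor circles, rational maps, straightening}
\maketitle

\section{Introduction}

A disconnected Julia set of a rational map has uncountably many components \cite{Be}. For a polynomial, only countably many of them can be larger than a point \cite{KS,QY}; see \cite{Ze} for a recent extension to the exposed Julia components of rational maps. For a geometrically finite rational map, every wandering Julia component is a point or a Jordan curve \cite{PT}. McMullen discovered that points can be absent altogether \cite{Mc}. For small $\eta\neq0$, the Julia set of $z^2+\eta/z^3$ is a \textit{Cantor set of circles}, which means that it is homeomorphic to the product of a Cantor set and a circle. This paper concerns the set $\MN_d$ of all rational maps of degree $d\geq2$ whose Julia sets are disconnected and have no point components.

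By a \textit{type} we mean a list $(p;d_1,\dots,d_n)$, where $p\in\{0,1\}$, $n\geq2$, and the $d_j$ are positive integers with $\sum_{j}1/d_j<1$. Its \textit{degree} is $d=\sum_jd_j$. Qiu, Yang and Yin \cite{QYY1} proved that for every type and suitable $a_1,\dots,a_{n-1}$, the Julia set of
\begin{equation}\label{family}
f_{p,d_1,\dots,d_n}(z)=z^{(-1)^{n-p}d_1}\prod_{j=1}^{n-1}\big(z^{d_j+d_{j+1}}-a_j^{d_j+d_{j+1}}\big)^{(-1)^{n-j-p}}
\end{equation}
is a Cantor set of circles. We always take the $a_j$ as they do. Their main theorem states that any rational map with a Cantor circle Julia set is topologically conjugate to one of the maps \eqref{family} on the Julia sets. Examples with $n>2$ had been obtained earlier in \cite{HP}.

This result has been refined in several ways. The conjugacy can be made quasiconformal once parabolic models are added to the list \cite{QYY2}. The hyperbolic components of Cantor circle maps were counted in \cite{QYa}. Wang and Yin \cite{WY} showed that marked hyperbolic Cantor circle maps form a finite covering of a space of Blaschke products and proper maps from annuli to disks, and they deduced the topology of these components. All of these results assume that the Julia set is a Cantor set of circles. The class $\MN_d$ is much larger: its members can have Siegel disks, critical points in the Julia set, and Julia components which are not locally connected (see Remark \ref{examples}).

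We shall answer three questions. (1) Can all the maps in $\MN_d$ be listed, without repetition, up to M\"obius conjugacy? (2) How are they related to the family \eqref{family}? (3) Which of them have Cantor circle Julia sets?

Fix a type. Its \textit{signed degrees} $e_j$ and the map $\sigma:\{0,\dots,n\}\to\{0,n\}$ are defined by
\begin{equation}\label{sigma}
e_j=(-1)^{n-p+j-1}d_j,\qquad
(\sigma(j-1),\sigma(j))=\begin{cases}(0,n)&\text{if } e_j>0,\\ (n,0)&\text{if } e_j<0,\end{cases}
\end{equation}
for $1\leq j\leq n$. Let $X$ be the disjoint union of $X_0=\C$, of $X_j=\C\setminus\{0\}$ for $0<j<n$, and of $X_n=\EC\setminus\{0\}$. A \textit{chain} of this type is a map $g:X\to X$ made of holomorphic maps $g_j:X_j\to X_{\sigma(j)}$ such that, for some non-zero constants $c_1,\dots,c_n$,
\begin{equation}\label{match}
g_{j-1}(z)\sim c_jz^{e_j}\ \text{ as } z\to\infty,\qquad g_j(z)\sim c_jz^{e_j}\ \text{ as } z\to0\qquad(1\leq j\leq n).
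\end{equation}
Thus $g_j$ (if $\sigma(j)=0$) or $1/g_j$ (if $\sigma(j)=n$) is a Laurent polynomial whose exponents run from $-d_j$ to $d_{j+1}$, where $d_0=d_{n+1}=0$. Let $K(g)$ be the set of points whose orbits are relatively compact in $X$, and let $K_j(g)=K(g)\cap X_j$. The chain is \textit{admissible} if
\begin{itemize}
\item[(A1)] all the critical points of $g$ lie in $K(g)$, and
\item[(A2)] for some $0<k<n$, the interior of $K_k(g)$ contains a Jordan curve which separates $0$ from $\infty$.
\end{itemize}
Two chains are \textit{equivalent} if they are conjugate by a composition of the following changes of coordinates: $z\mapsto az$ on all the $X_j$, with the same $a\neq0$; $z\mapsto z+b$ on $X_0$ alone; $z\mapsto z/(1+bz)$ on $X_n$ alone; and the \textit{reversal}, which maps each $X_j$ to $X_{n-j}$ by $z\mapsto1/z$.

A rational map \textit{realizes} $g$ if it is hybrid conjugate to $g$, without twisting, near an invariant compact set which contains all its critical points. The precise meaning is given in Definition \ref{realize}. Our main result is the following.

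\begin{thm}\label{main}
Realization is a bijection between the equivalence classes of admissible chains of degree $d$ and the M\"obius conjugacy classes in $\MN_d$. More precisely:

$(1)$ Every $f\in\MN_d$ realizes an admissible chain, which is unique up to equivalence.

$(2)$ Every admissible chain of degree $d$ is realized by a map in $\MN_d$, which is unique up to M\"obius conjugacy.

$(3)$ Every holomorphic family of admissible chains over the unit disk is realized by a holomorphic family of rational maps. The bijection is biholomorphic between the hyperbolic classes on the two sides.
\end{thm}

Here an admissible chain is \textit{hyperbolic} if its critical points are attracted by attracting cycles in $X$. For example, let $1/k+1/l<1$ and consider the chain
\[
g_0(z)=\eta z^{-l},\qquad g_1(z)=\eta z^{-l}+z^k,\qquad g_2(z)=z^k
\]
of type $(1;l,k)$. Then $K_2(g)=\{|z|\geq1\}$ and $K_0(g)=\{|z|\leq|\eta|^{1/l}\}$, and the modulus of the critical values of $g_1$ is a constant multiple of $|\eta|^{k/(k+l)}$. The admissible parameters $\eta$ form a round punctured disk, which is the counterpart of the McMullen domain.

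The second theorem shows that the family \eqref{family} still describes the Julia sets when their components are not Jordan curves.

\begin{thm}\label{factor}
Let $f\in\MN_d$ realize a chain $g$ of type $(p;d_1,\dots,d_n)$. Suppose that $K(g)$ is locally connected, which is the case if the periodic Julia components of $f$ are locally connected. Then there is a continuous surjection $J(f_{p,d_1,\dots,d_n})\to J(f)$ which semiconjugates $f_{p,d_1,\dots,d_n}$ to $f$ and is injective on the complement of countably many Julia components.
\end{thm}

The third theorem locates the Cantor circles in $\MN_d$. Together with Theorem \ref{main}, it classifies all Cantor circle maps, hyperbolic or parabolic, up to M\"obius conjugacy. A conjugacy \textit{on the Julia sets} is not required here to extend to the sphere.

\begin{thm}\label{circles}
For a rational map $f$ with disconnected Julia set, the following are equivalent.

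\textup{(a)} $J(f)$ is a Cantor set of circles.

\textup{(b)} Every Julia component is a Jordan curve.

\textup{(c)} Every periodic Julia component is a Jordan curve, and $J(f)$ contains no critical point.

\textup{(d)} The map $f$ realizes an admissible chain $g$ such that $K_0(g)$ and $K_n(g)$ are closed Jordan disks and all the critical points of $g$ lie in the interior of $K(g)$.

\textup{(e)} The map $f$ is topologically conjugate to some $f_{p,d_1,\dots,d_n}$ on the Julia sets.

\noindent Two such maps are topologically conjugate on their Julia sets if and only if their lists of signed degrees agree up to order.
\end{thm}

Several ideas in the proofs come from earlier work. The invariant annulus of \S\ref{sec-annuli} is an exact annular system in the sense of Cui, Peng and Tan \cite{CPT}, who used such systems to decompose postcritically finite maps and who introduced the folding of polynomials. Reflecting in the ideal boundary of the annulus is also a device of theirs. Chains are modelled on Shishikura's trees of local models \cite{Sh}; see also Luo's study of degenerating hyperbolic maps with nested Julia sets \cite{Lu}. The use of the five islands theorem to find point components follows \cite{Do,Ber}, and the straightening arguments follow Douady and Hubbard \cite{DH}.

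The proof of Theorem \ref{main} rests on two further points. The first is that the matching condition \eqref{match} records exactly the twisting between the pieces, which is responsible for the finite ambiguity in \cite{WY}. The second is that a single curve as in (A2) leaves enough room for a surgery which works for arbitrary polynomials. We make no claim about the continuity of the bijection at non-hyperbolic maps.

The plan of the paper is the following. In \S\ref{sec-annuli}, we find an invariant annulus for each map in $\MN_d$. In \S\ref{sec-straight}, we attach a chain to the map and prove Theorem \ref{main}(1). In \S\ref{sec-surgery}, we recover the map from the chain and finish the proof of Theorem \ref{main}. Theorems \ref{factor} and \ref{circles} are proved in \S\ref{sec-topo}.

\vskip0.2cm
\noindent\textit{Notation}. We write $\EC$ for the Riemann sphere, $\mathbb{D}$ for the unit disk, $\mathbb{S}^1$ for the unit circle, and $J(f)$, $F(f)$ for the Julia and Fatou sets. An \textit{annulus} is a doubly connected domain of finite modulus, and the modulus of $\{r<|z|<R\}$ is taken to be $\log(R/r)$. A curve or an annulus in an annulus $A$ is \textit{essential} if it separates the two components of $\EC\setminus A$. A continuum is \textit{full} if its complement is connected. Quasiconformal maps preserve orientation. For the standard facts on quasiconformal surgery we refer to \cite{BF}.

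\section{Folding annuli and the absence of point components}\label{sec-annuli}

An annulus $A$ is a \textit{folding annulus} of a rational map $f$ if $f^{-1}(A)$ has $n\geq2$ components, each of them is an essential annulus in $A$, and the two components of $\EC\setminus A$ are also components of $\EC\setminus f^{-1}(A)$.

To \textit{orient} $A$ is to choose one of these two components and call it $K_0$. The sphere is then the disjoint union of the consecutive sets
\[
K_0,\ A_1,\ K_1,\ \dots,\ A_n,\ K_n,
\]
where the $A_j$ are the components of $f^{-1}(A)$ and the continua $K_j=K_j(f)$ are the components of $f^{-1}(K_0\cup K_n)$. By the Riemann--Hurwitz formula, $f:A_j\to A$ is an unbranched covering. Let $d_j$ be its degree, and let $e_j=\pm d_j$ be the factor by which it multiplies winding numbers in $A$. This covering sends the two ends of $A_j$ to the two ends of $A$. Hence the signs of the $e_j$ alternate and $f(K_j)=K_{\sigma(j)}$, with $\sigma$ as in \eqref{sigma}. The Gr\"otzsch inequality gives $\sum_j1/d_j\leq1$, so every $d_j\geq2$. The set $K(f)=\bigcup_jK_j$ is forward invariant and contains all the critical points.

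A \textit{polynomial-like map over $\sigma$} is a pair of proper holomorphic maps $\Omega_j'\to\Omega_{\sigma(j)}$, $j\in\{0,n\}$, of degrees at least two, where $\Omega_j'\Subset\Omega_j$ are conformal disks and $\Omega_0$, $\Omega_n$ are regarded as disjoint surfaces. Its filled Julia set consists of the points which can be iterated forever.

\begin{lema}\label{basic}
Let $A$ be a folding annulus of $f$ and let $Z=\bigcap_{m\geq0}f^{-m}(A)$.

$(1)$ The restrictions of $f$ to $K_0\cup A_1$ and $K_n\cup A_n$ form a polynomial-like map over $\sigma$, whose filled Julia set is $K_0\cup K_n$.

$(2)$ We have $J(f)=Z\cup\bigcup_{m\geq0}f^{-m}(\partial A)$, and no Julia component is a point.
\end{lema}

\begin{proof}
(1) Take $\Omega_j=K_j\cup A$, $\Omega_0'=K_0\cup A_1$ and $\Omega_n'=K_n\cup A_n$. Then $\Omega_j'\Subset\Omega_j$, because $K_1$ and $K_{n-1}$ lie in $A$. Let $v_0$ be the harmonic function on $A$ with boundary values $0$ at $K_0$ and $1$ at $K_n$, and let $v_n=1-v_0$. Let $\kappa<1$ be an upper bound for $v_0$ on $K_1$ and for $v_n$ on $K_{n-1}$. By the maximum principle,
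\begin{equation}\label{repel}
v_0\leq\kappa\,v_{\sigma(0)}\circ f\ \text{ on }A_1,\qquad v_n\leq\kappa\,v_{\sigma(n)}\circ f\ \text{ on }A_n.
\end{equation}
So no point of $A$ belongs to the filled Julia set.

(2) The interiors of $K_0$ and $K_n$ lie in $F(f)$ by Montel's theorem. By (1), an orbit which stays in a sufficiently small neighborhood of $K_0\cup K_n$ lies in $K_0\cup K_n$. Therefore the iterates are not equicontinuous at any point of $\partial A$. For the same reason, there is a compact set $Q\subset A$ which every orbit in $Z$ visits infinitely often.

The covering $f:A_j\to A$ is a local isometry for the hyperbolic metrics, and $A_j\subset A\setminus\{q\}$ for a fixed point $q\in K_1$. So the norm of $Df$ in the hyperbolic metric of $A$ is at least $1$ on $f^{-1}(A)$, and it is at least a constant larger than $1$ on $Q\cap f^{-1}(A)$. For $z\in Z$, the spherical derivative of $f^m$ at $z$ therefore tends to infinity along the times of the visits to $Q$. Thus $Z\subset J(f)$, and the formula for $J(f)$ follows.

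The components of $f^{-m}(A)$ are essential annuli in $A$. Their boundary components are non-degenerate continua, whose union is $f^{-m}(\partial A)$. If $z\in Z$, let $A^m$ be the component of $f^{-m}(A)$ containing $z$. The diameters of essential annuli in $A$ are bounded below, so $\bigcap_m\overline{A^m}$ is a non-degenerate continuum. Each of its points lies in $Z$ or in some $\partial A^m$, and hence in $J(f)$.
\end{proof}

\begin{lema}\label{disconnected}
Suppose in addition that $J(f)$ is disconnected. Then:

$(1)$ $A$ is the only folding annulus of $f$, and $\partial K_0$, $\partial K_n$ are Julia components.

$(2)$ For some $0<k<n$, the interior of $K_k$ contains a Jordan curve which is essential in $A$. Moreover, $\sum_j1/d_j<1$.

$(3)$ The set $Z$ has zero area.
\end{lema}

\begin{proof}
(1) Let $\Gamma$ be the non-empty set of Jordan curves in $F(f)$ which separate $J(f)$. A curve $\gamma\in\Gamma$ misses $\partial A$. It cannot lie in one of the full continua $K_0$, $K_n$, since it would then bound a disk in $F(f)$. So $\gamma\subset A$. Suppose that $\gamma$ bounds a disk $D\subset A$. Since $D$ meets $J(f)$, it meets $f^{-m}(\partial A)$ for some $m$. It therefore contains a whole boundary component of an essential annulus in $A$. This is impossible, because the connected set $\EC\setminus D$ contains both $K_0$ and $K_n$. Hence every curve in $\Gamma$ is essential in $A$.

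The preimages of a curve in $\Gamma$ consist of curves in $\Gamma$. By \eqref{repel}, they come uniformly close to $K_0$ and to $K_n$. It follows that the continua $\partial K_0$ and $\partial K_n$ are Julia components. It also follows that $A$ is the union of all the annuli bounded by two disjoint curves of $\Gamma$, and this description depends only on $f$.

(2) A curve $\gamma\in\Gamma$ misses $Z$ and all the sets $f^{-m}(\partial A)$. So there is a last $m$ with $f^m(\gamma)\subset A$. The loop $f^m(\gamma)$ has non-zero winding number in $A$, and it lies in the interior of some $K_k$ with $0<k<n$. This interior therefore contains an essential Jordan curve and an essential annulus $V$. The Gr\"otzsch inequality for $A_1,\dots,A_n,V$ gives $\sum_j1/d_j<1$.

(3) Let $z\in Z$, and let $w\in Q$ be a limit point of its orbit. Choose a disk $B$ centered at $w$ whose double lies in $A$. Since $J(f)\neq\EC$, the disk $B$ contains a disk of $F(f)$. All the inverse branches of all the iterates are univalent on the double of $B$. Pull $B$ back to $z$ along the times at which the orbit tends to $w$. The pullbacks shrink to $z$, and by Koebe's distortion theorem $z$ is not a density point of $J(f)$. The Lebesgue density theorem completes the proof.
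\end{proof}

In particular, if $J(f)$ is disconnected, then an oriented folding annulus determines a type. We now construct the annulus. Call a Jordan domain a \textit{test disk} if it meets $J(f)$ and its boundary lies in $F(f)$.

\begin{lema}\label{three}
If there are three test disks with disjoint closures, then some periodic Julia component is a point.
\end{lema}

\begin{proof}
We may assume that the three boundaries avoid the critical values of $f^2$. By the Riemann--Hurwitz formula, the preimage of the union of the disks under $f^2$ has Euler characteristic at least $3d^2-(2d^2-2)\geq6$, where $d=\deg f$. So there are five test disks $D_1,\dots,D_5$ with disjoint closures.

The five islands theorem of Ahlfors says that a family of meromorphic functions on a domain is normal if no member maps a subdomain conformally onto one of five given Jordan domains with disjoint closures (see \cite{Ber}). Hence each $D_i$ has a relatively compact subdomain which an iterate of $f$ maps conformally onto some $D_{i'}$. Following a cycle of the map $i\mapsto i'$, we obtain an inverse branch $\chi$ of an iterate with $\chi(D_i)\Subset D_i$. The domains $\chi^m(D_i)$ shrink to a repelling periodic point, and their boundaries lie in $F(f)$. So this point is a Julia component.
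\end{proof}

\begin{prop}\label{annulus}
Suppose that $J(f)$ is disconnected. Then $f$ has a folding annulus if and only if no Julia component is a point, and also if and only if no periodic Julia component is a point.
\end{prop}

\begin{proof}
By Lemmas \ref{basic} and \ref{three}, it suffices to construct a folding annulus when there are no three test disks with disjoint closures. In this case every Fatou component is simply connected or an annulus, and at least one is an annulus. Let $\Gamma_0$ be the set of core curves of the annular Fatou components. Each component of the preimage of such an annulus is multiply connected, so it is again an annulus, on which $f$ is unbranched. Hence the preimage of a curve in $\Gamma_0$ is a union of curves in $\Gamma_0$.

Each $\gamma\in\Gamma_0$ bounds two test disks. So among any three curves of $\Gamma_0$, one separates the other two. We can therefore label the two sides $D^-(\gamma)$ and $D^+(\gamma)$ so that the disks $D^-(\gamma)$ are totally ordered by inclusion.

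There is no smallest $D^-(\gamma)$. Indeed, some iterate maps $J(f)\cap D^-(\gamma)$ onto $J(f)$, so $D^-(\gamma)$ contains two Julia components. They are separated by a Jordan curve in $F(f)$, and hence by a curve of $\Gamma_0$, which must lie in $D^-(\gamma)$. Likewise there is no smallest $D^+(\gamma)$. Consequently the sets
\[
K_\pm=\bigcap_{\gamma\in\Gamma_0}D^\pm(\gamma)=\bigcap_{\gamma\in\Gamma_0}\overline{D^\pm(\gamma)}
\]
are disjoint full continua, possibly points. Their boundaries lie in $J(f)$, because a Fatou component meeting $\partial K_\pm$ would meet infinitely many curves of $\Gamma_0$.

The domain $A=\EC\setminus(K_-\cup K_+)$ is an increasing union of annuli $R$ bounded by two curves of $\Gamma_0$. A component of $f^{-1}(R)$ is bounded by curves of $\Gamma_0$. There are at least two of them since $R$ is an annulus, and at most two by our assumption. So this component is an essential annulus in $A$, and it contains no critical point. It follows that $f^{-1}(A)$ consists of $n\geq1$ doubly connected domains, all essential in $A$. In particular $K_-\cup K_+$ is forward invariant.

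Suppose that $n=1$, and let $\gamma\in\Gamma_0$. Then $f^{-1}(\gamma)$ and $\gamma''=f^{-2}(\gamma)$ are single curves. So $f$ preserves or exchanges $K_-$ and $K_+$, and $f^{-2}(D^\pm(\gamma))=D^\pm(\gamma'')$. One of the two sets $J(f)\cap D^\pm(\gamma)$ is then a non-empty closed proper subset of $J(f)$ which is backward invariant under $f^2$. This is impossible, so $n\geq2$.

Let $K_0\supset K_-,K_1,\dots,K_n\supset K_+$ be the consecutive components of $f^{-1}(K_-\cup K_+)$. They are mapped alternately onto $K_-$ and $K_+$. Their boundaries lie in $J(f)$, and their interiors lie in $F(f)$ by Montel's theorem. Since $K_0$ is full, every Fatou component which meets it is simply connected. So $K_0$ meets no curve of $\Gamma_0$, and $K_0=K_-$. Similarly $K_n=K_+$.

Finally, $K_1$ separates the sphere, so $f(K_1)$ is not a point. If $n\geq3$, the same holds for $f(K_2)$. If $n=2$, then $K_0$ and $K_2$ are both mapped onto the member of $\{K_-,K_+\}$ other than $f(K_1)$, which is therefore $f^2(K_1)$. In both cases neither $K_-$ nor $K_+$ is a point. Hence $A$ is a folding annulus.
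\end{proof}

\section{From rational maps to chains}\label{sec-straight}

A \textit{prechain} is defined in the same way as a chain, except that the two constants in \eqref{match} may differ: $g_{j-1}(z)\sim c_j^-z^{e_j}$ at $\infty$ and $g_j(z)\sim c_j^+z^{e_j}$ at $0$. All prechains are assumed to satisfy (A1).

As for polynomials, $K_0(g)$ and $K_n(g)$ are then full continua, whose complements in $X_0$ and $X_n$ are punctured disks without critical values. Hence every $K_j(g)$ is connected, and $X\setminus K(g)$ consists of $2n$ punctured disks, which we call the \textit{ends} of $g$. Let $E_j^-$ be the end of $X_{j-1}$ at $\infty$, and let $E_j^+$ be the end of $X_j$ at $0$.

On each end $E$, let $\beta$ be the conformal map onto $\{r_E<|w|<\infty\}$ or $\{0<|w|<r_E\}$ for which $\beta(z)/z\to1$ at the puncture. Put $u=\big|\log|\beta|-\log r_E\big|$. Since $g$ is a covering between ends,
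\begin{equation}\label{bottcher}
\beta\circ g=c_j^\pm\beta^{e_j}\quad\text{and}\quad u\circ g=d_ju\qquad\text{on }E_j^\pm.
\end{equation}
On the ends of $X_j$ with $0<j<n$, let $\alpha$ be the branch of $\log(\beta(z)/z)$ which tends to $0$ at the puncture.

Let $f\in\MN_d$ and orient its folding annulus $A$. Fix a universal covering
\[
\pi:S=\{\zeta:0<\re\zeta<L\}\to A
\]
with deck group $2\pi\ii\Z$, such that $\re\zeta\to0$ corresponds to $K_0$. Put $S_j=\pi^{-1}(A_j)$, and choose a lift $F_j:S_j\to S$ of $f|_{A_j}$. It is a conformal isomorphism, and $F_j(\zeta+2\pi\ii)=F_j(\zeta)+2\pi\ii e_j$.

Let $g$ be a prechain of the same type as $f$. A \textit{hybrid equivalence} from $f$ to $g$ is a quasiconformal map $\psi$ from a neighborhood of $K(f)$ onto a neighborhood of $K(g)$ such that
\begin{itemize}
\item $\psi(K_j(f))=K_j(g)$, and $\psi$ sends points of $A_j$ into $E_j^-\cup E_j^+$;
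\item $\psi\circ f=g\circ\psi$ near $K(f)$;
\item $\overline\partial\psi=0$ almost everywhere on $K(f)$.
\end{itemize}
Only the germ of $\psi$ along $K(f)$ matters. For small $\eta>0$, the set $\psi^{-1}(\{0<u<\eta\})$ consists of $2n$ annuli, one at each end of each $A_j$. We call them \textit{collars}.

A \textit{logarithm} of $\psi$ is a continuous function $\lambda$ on the preimage of the collars under $\pi$ such that $e^\lambda=\beta\circ\psi\circ\pi$ and
\begin{equation}\label{compatible}
\lambda-\alpha\circ\psi\circ\pi\ \text{ extends continuously across }\pi^{-1}(K_j(f))\text{ for }0<j<n.
\end{equation}
Logarithms exist. Near $K_0$ and $K_n$ take any branch. Near the other $K_j$, add $\alpha\circ\psi\circ\pi$ to a branch of $\log(\psi\circ\pi)$, which exists on the simply connected preimage of an annular neighborhood of $K_j$. We always have $\lambda(\zeta+2\pi\ii)=\lambda(\zeta)+2\pi\ii$. By \eqref{bottcher}, there are logarithms $\ell_j^\pm$ of the numbers $c_j^\pm$ such that
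\begin{equation}\label{ell}
\lambda\circ F_j=e_j\lambda+\ell_j^\pm
\end{equation}
near the side of $S_j$ which corresponds to $E_j^\pm$. The \textit{twists} $\delta_j=\ell_j^+-\ell_j^-$ do not depend on the choice of the lifts $F_j$.

\begin{defi}\label{realize}
The map $f\in\MN_d$ \textit{realizes} $g$ if, for one of the two orientations of $A$, there is a hybrid equivalence from $f$ to $g$ with a logarithm for which $\delta_1=\dots=\delta_n=0$.
\end{defi}

In this case $g$ is a chain, and we write $\ell_j=\ell_j^\pm$.

Let us change the coordinate on each $X_j$ by $z\mapsto e^{s_j}z$, where $s_j\in\C$, and replace $\lambda$ by $\lambda+s_j$ near $K_j$. Then $\ell_j^-$ increases by $s_{\sigma(j-1)}-e_js_{j-1}$, and $\ell_j^+$ increases by $s_{\sigma(j)}-e_js_j$. So $\delta_j$ increases by
\begin{equation}\label{linear}
\Lambda_j(s)=\frac{e_j}{d_j}\big((s_n-s_0)-d_j(s_j-s_{j-1})\big).
\end{equation}

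\begin{lema}\label{kernel}
The linear map $\Lambda=(\Lambda_1,\dots,\Lambda_n):\C^{n+1}\to\C^n$ is surjective, and its kernel consists of the constant vectors.
\end{lema}

\begin{proof}
If $\Lambda(s)=0$, then $s_j-s_{j-1}=(s_n-s_0)/d_j$ for all $j$. Summing gives $(s_n-s_0)(1-\sum_j1/d_j)=0$, so $s$ is constant. Surjectivity follows by counting dimensions.
\end{proof}

Thus a simultaneous scaling does not change the twists. The changes $z\mapsto z+b$ on $X_0$ and $z\mapsto z/(1+bz)$ on $X_n$ do not change $\beta\circ\psi$. For the reversal, use the other orientation of $A$, the covering $\pi(L-\zeta)$ and the logarithm $-\lambda(L-\zeta)$; then $\ell_j^\pm$ is replaced by $-\ell_{n+1-j}^\mp$. Hence a map which realizes $g$ realizes every chain equivalent to $g$.

\begin{prop}\label{straighten}
Every $f\in\MN_d$ realizes an admissible chain.
\end{prop}

\begin{proof}
The straightening theorem says that a polynomial-like map over $\sigma$ is conjugate near its filled Julia set to a pair of polynomials, by a quasiconformal map with $\overline\partial=0$ almost everywhere on that set. It is due to Douady and Hubbard \cite{DH}; for mapping schemes see \cite{IK}. Apply it to the map in Lemma \ref{basic}(1), and use the coordinate $1/z$ on $X_n$. We obtain $g_0$ and $g_n$, with connected filled Julia sets, and a conjugacy $\psi$ near $K_0(f)\cup K_n(f)$.

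Let $0<j<n$. Let $D\subset X_{\sigma(j)}$ be the disk bounded by a level curve $\{u=\eta\}$ with $\eta$ small, and let $W$ be the component of $f^{-1}(\psi^{-1}(D))$ which contains $K_j(f)$. Give the annulus $W$ the complex structure for which $\psi\circ f:W\to D$ is holomorphic. The two components of $W\setminus K_j(f)$ cover $D\setminus K_{\sigma(j)}(g)$ with degrees $d_j$ and $d_{j+1}$. Enlarge them to the coverings of the same degrees of the punctured disk $X_{\sigma(j)}\setminus K_{\sigma(j)}(g)$. The resulting surface is a twice punctured sphere. Identify it with $X_j$ so that the puncture on the side of $A_j$ is $0$. The extension of $\psi\circ f$ is a map $g_j:X_j\to X_{\sigma(j)}$, and we define $\psi$ on $W$ to be the inclusion into $X_j$. The identity $g_j\circ\psi=\psi\circ f$ shows that $\psi$ is quasiconformal on $W$ and that $\overline\partial\psi=0$ almost everywhere on $K_j(f)$.

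We now have a hybrid equivalence from $f$ to a prechain. Choose any logarithm. By Lemma \ref{kernel}, the coordinates can be rescaled so that all the twists vanish. Condition (A2) follows from Lemma \ref{disconnected}(2).
\end{proof}

\begin{prop}\label{unique-chain}
If $f$ realizes $g$ and $g'$, then $g$ and $g'$ are equivalent.
\end{prop}

\begin{proof}
After a reversal, we may assume that both realizations use the same orientation of $A$. We use the same $\pi$ and $F_j$ for both, and we mark the objects belonging to $g'$ with a prime. Put $h=\psi'\circ\psi^{-1}$. The function $\lambda'-\lambda$ is $2\pi\ii$-periodic, so it equals $\Delta\circ\psi\circ\pi$ for a continuous function $\Delta$ on $\{0<u\leq\eta\}$, where $\eta$ is small. By \eqref{ell},
\[
\beta'\circ h=e^\Delta\beta,\qquad \Delta\circ g=e_j\Delta+\ell_j'-\ell_j\quad\text{on }E_j^\pm,
\]
wherever both sides are defined. There are unique numbers $s(E)$, indexed by the ends, such that
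\begin{equation}\label{fixed}
s(g(E))=e_js(E)+\ell_j'-\ell_j\qquad\text{for }E=E_j^\pm.
\end{equation}
Indeed, solving each equation for $s(E)$ defines a contraction of $\C^{2n}$ in the maximum norm. We regard $s$ as a locally constant function on $X\setminus K(g)$.

The functions $|\Delta-s|/u$ and $(u'\circ h)/u$ are constant along an orbit as long as it stays in $\{0<u\leq\eta\}$. Every such orbit reaches the compact set $\{\eta/d\leq u\leq\eta\}$. Therefore there is $C\geq1$ such that
\begin{equation}\label{close}
|\Delta-s|\leq Cu\quad\text{and}\quad u/C\leq u'\circ h\leq Cu\qquad\text{on }\{0<u\leq\eta\}.
\end{equation}
Letting $u\to0$ gives $r'_E=|e^{s(E)}|\,r_E$. Hence $H=(\beta')^{-1}(e^s\beta)$ maps each end of $g$ conformally onto the corresponding end of $g'$. We have $u'\circ H=u$, and $H\circ g=g'\circ H$ by \eqref{bottcher} and \eqref{fixed}. Put $H=h$ on $K(g)$.

Join $H(z)$ to $h(z)$ by the path
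\begin{equation}\label{path}
t\mapsto(\beta')^{-1}\big(e^{(1-t)s(z)+t\Delta(z)}\beta(z)\big),\qquad0\leq t\leq1.
\end{equation}
The hyperbolic metric of an end of $g'$ is $|d\log\beta'|/u'$, and $u'$ is affine in $t$ along the path. By \eqref{close}, the hyperbolic length of the path is at most $C^2$. So its spherical diameter tends to $0$ as $z\to K(g)$. Thus the bijection $H$ is continuous, and it is a homeomorphism of $X$.

Rickman's lemma says that a homeomorphism which is quasiconformal off a compact set $K$, and which agrees on $K$ with a map $h$ quasiconformal near $K$, is quasiconformal and has the same derivative as $h$ almost everywhere on $K$ (see \cite[Chapter I]{DH}). It follows that $H$ is a conformal conjugacy from $g$ to $g'$. It satisfies $H(z)\sim e^{s(E)}z$ at the puncture of each end $E$. In particular, $H$ is linear on $X_j$ for $0<j<n$.

We claim that $s$ takes the same value on the two ends of such an $X_j$. By \eqref{compatible}, the function $\Theta=\Delta-\alpha'\circ h+\alpha$ extends continuously across $K_j(g)$, and $e^{\Theta(z)}=h(z)/z$. Since $h=H$ is linear on the connected set $K_j(g)$, the function $\Theta$ is constant there. Linearity also gives $\alpha=\alpha'\circ H$. Along the path \eqref{path}, the increments of $\log\beta'$ and of the logarithm of the coordinate both tend to $0$ as $z\to K_j(g)$. Hence $\alpha'\circ h-\alpha\to0$. So on each of the two ends, $s=\lim\Delta$ is the value of $\Theta$ on $K_j(g)$. This proves the claim.

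Write $s_j$ for the value of $s$ on the end or ends of $X_j$. Subtracting the equations \eqref{fixed} for $E_j^+$ and $E_j^-$ gives $\Lambda_j(s_0,\dots,s_n)=0$. By Lemma \ref{kernel}, all the $s_j$ are equal. So $H(z)\sim az$ at every puncture, with the same $a$, and $H$ is an equivalence of chains.
\end{proof}

Propositions \ref{straighten} and \ref{unique-chain} prove Theorem \ref{main}(1).

\section{From chains to rational maps}\label{sec-surgery}

We first construct a map for each admissible chain. All the non-holomorphic parts of the construction will be sent into one annulus $V\subset K_k(g)$, and no orbit will return to them.

\begin{prop}\label{surgery}
Every admissible chain $g$ of degree $d$ is realized by a map in $\MN_d$.
\end{prop}

\begin{proof}
By (A2), the interior of some $K_k(g)$ with $0<k<n$ contains a closed annulus $V$ which has analytic boundary and separates $0$ from $\infty$. Choose $\theta$ with
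\begin{equation}\label{theta}
\sum_{j\leq k}\frac1{d_j}<\theta<1-\sum_{j>k}\frac1{d_j}.
\end{equation}
For a large number $M$, put $m_0=\theta M$ and $m_n=(1-\theta)M$. For $j\in\{0,n\}$, let $D_j\subset X_j$ be the closed disk bounded by $\{u=m_j\}$. Put $W_j=g_j^{-1}(D_{\sigma(j)})$ for $0\leq j\leq n$. Then $W_0$ and $W_n$ are closed disks, and the other $W_j$ are closed annuli. Let $W_k'$ and $W_k''$ be the closures of the inner and the outer component of $W_k\setminus V$.

\vskip0.1cm
\textit{Step 1. Placing the pieces in one sphere.} By \eqref{bottcher}, the modulus of the annulus between $K_0(g)$ and $\partial W_0$ is $m_{\sigma(0)}/d_1$. Since $\beta(z)\sim z$ at the punctures, as $M\to\infty$ we have
\[
\operatorname{mod}W_j\leq m_{\sigma(j)}\Big(\frac1{d_j}+\frac1{d_{j+1}}\Big)+O(1)\quad(0<j<n),\qquad
\operatorname{mod}W_k'\leq\frac{m_{\sigma(k)}}{d_k}+O(1).
\]
Now $m_{\sigma(j-1)}+m_{\sigma(j)}=M$ for every $j$. By \eqref{theta}, for large $M$,
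\[
\frac{m_{\sigma(0)}}{d_1}+\sum_{0<j<k}\operatorname{mod}W_j+\operatorname{mod}W_k'\leq M\sum_{j\leq k}\frac1{d_j}+O(1)<m_0.
\]
So $W_0$ lies in the interior of $D_0$. Moreover, we can embed $W_1,\dots,W_{k-1},W_k'$ conformally in $D_0\setminus W_0$ as pairwise disjoint annuli which are round in the coordinate $\beta$. We place them in this order, with inner boundaries going to inner boundaries, and so that the outer boundary of $W_k'$ goes onto $\partial D_0$. In the same way, the second inequality in \eqref{theta} allows us to embed $W_k'',W_{k+1},\dots,W_{n-1}$ in $D_n\setminus W_n$, so that the inner boundary of $W_k''$ goes onto $\partial D_n$.

Glue $W_k$ to $D_0$ and $D_n$ by the embeddings of $W_k'$ and $W_k''$. The result is a compact Riemann surface $Y=D_0\cup V\cup D_n$ of genus zero. It contains disjoint conformal copies of $W_0,\dots,W_n$, in this order, and we keep the same names for them and for their subsets $K_j=K_j(g)$. Let $U_j\subset Y$ be the closed annulus between $W_{j-1}$ and $W_j$.

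\vskip0.1cm
\textit{Step 2. A quasiregular map without twists.} Define $G:Y\to Y$ on $W_j$ by $g_j:W_j\to D_{\sigma(j)}$. The two boundary curves of $U_j$ are mapped onto the two boundary curves of $V$, by analytic coverings of the same signed degree $e_j$. Their order is preserved if $e_j>0$ and reversed if $e_j<0$. Linear interpolation in logarithmic coordinates therefore extends $G$ to a covering $U_j\to V$ which is smooth, with positive Jacobian, up to the boundary. The map $G$ is quasiregular, and $G^{-1}(K_0\cup K_n)=\bigcup_jK_j$. Hence $A=Y\setminus(K_0\cup K_n)$ has the properties of a folding annulus for $G$, with signed degrees $e_j$, and $G$ has degree $d$.

Let $\psi$ identify each copy $W_j\subset Y$ with $W_j\subset X_j$. The definitions of a logarithm and of the twists use only the topology of $Y$, so they apply to $G$ and $\psi$. Fix a logarithm. Since $g$ is a chain, every $\delta_j$ lies in $2\pi\ii\Z$. Let $\tau$ be a smooth Dehn twist supported in the interior of $V$. One of its lifts to the universal covering of $A$ is the identity near one side and a generator of the deck group near the other. Replacing $G$ by $\tau\circ G$ on $U_j$ replaces $G|_{A_j}$ by $\tau\circ G|_{A_j}$. This changes $\delta_j$ by $\pm2\pi\ii$ and does not affect the other twists. Using suitable powers of $\tau$, we arrange that $\delta_j=0$ for all $j$.

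\vskip0.1cm
\textit{Step 3. An invariant complex structure.} The map $G$ is holomorphic outside $\bigcup_jU_j$. We have $G(U_j)=V\subset K_k$, and $\bigcup_jK_j$ is forward invariant and disjoint from $\bigcup_jU_j$. So each orbit meets $\bigcup_jU_j$ at most once. At a point whose $m$-th iterate lies in this set, let $\mu$ be the Beltrami coefficient of $G^{m+1}$. Put $\mu=0$ elsewhere. Then $\mu$ is $G$-invariant, $\|\mu\|_\infty<1$, and $\mu=0$ on $\bigcup_jK_j$.

Let $\varphi:Y\to\EC$ be a quasiconformal map with Beltrami coefficient $\mu$. Then $f=\varphi\circ G\circ\varphi^{-1}$ is a rational map with folding annulus $\varphi(A)$. By Lemma \ref{basic}(2), it has no point components, and $\varphi(V)$ lies in $F(f)$ and separates $J(f)$. So $f\in\MN_d$. Finally, $\psi\circ\varphi^{-1}$ is a hybrid equivalence from $f$ to $g$ with vanishing twists.
\end{proof}

\begin{rmk}\label{examples}
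Let $P$ be any polynomial of degree $k\geq2$ whose filled Julia set is connected and has an interior point $v$, and let $1/k+1/l<1$. For small $\varepsilon>0$, the prechain
\[
g_0(z)=1/(z^l+v),\qquad g_1(z)=\varepsilon(z^{-l}+z^k),\qquad g_2(z)=1/P(1/z)
\]
satisfies (A1) and (A2). By Lemma \ref{kernel}, it can be rescaled to a chain. So some map in $\MN_{k+l}$ has a fixed Julia component near which it is quasiconformally conjugate to $P$ near $J(P)$. On the other hand, $\MN_d$ is empty for $d\leq4$, because every type satisfies $d>d\sum_j1/d_j\geq n^2$.
\end{rmk}

\begin{prop}\label{rigid}
If $f$ and $f'$ realize the same chain, then they are M\"obius conjugate.
\end{prop}

\begin{proof}
We mark the objects belonging to $f'$ with a prime. Both $\ell_j$ and $\ell_j'$ are logarithms of $c_j$, so we can choose the lifts $F_j'$ such that $\ell_j'=\ell_j$. Put $h=(\psi')^{-1}\circ\psi$. Over each collar, let $\widetilde h$ be the lift of $h$ with $\lambda'\circ\widetilde h=\lambda$. By \eqref{compatible}, $\widetilde h$ extends continuously, as a lift of $h$, across $\pi^{-1}(K_j)$ for $0<j<n$. By \eqref{ell},
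\begin{equation}\label{commute}
F_j'\circ\widetilde h=\widetilde h\circ F_j\qquad\text{near both sides of }S_j.
\end{equation}

Call a quasiconformal map $\varphi:\EC\to\EC$ \textit{good} if it equals $h$ near $K_0\cup K_n$ and has a lift $\widetilde\varphi:S\to S'$ which equals $\widetilde h$ near both sides of $S$. A good map $\varphi_0$ exists. To see this, extend $h$ quasiconformally from two small disk neighborhoods of $K_0$ and $K_n$, and compose with a suitable power of a Dehn twist compactly supported in $A$.

Given a good map $\varphi_m$, let $\varphi_{m+1}$ be $h$ on $K(f)$ and the projection of $(F_j')^{-1}\circ\widetilde\varphi_m\circ F_j$ on $A_j$. By \eqref{commute}, these lifts agree with $\widetilde h$ near both sides of each $S_j$. Hence $\varphi_{m+1}$ equals $h$ near $K(f)$, it is again a good map, and
\[
f'\circ\varphi_{m+1}=\varphi_m\circ f.
\]
Since $\overline\partial h=0$ almost everywhere on $K(f)$, the maximal dilatation of $\varphi_m$ does not increase with $m$.

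The sets $B_m=f^{-m}(K_0\cup K_n)$ increase with $m$. By induction, $\varphi_{m+1}=\varphi_m$ on $B_m$, and $\widetilde\varphi_{m+1}=\widetilde\varphi_m$ over $B_m\cap A$. Indeed, this is clear for $m=0$. For $m\geq1$ both lifts equal $\widetilde h$ over $K(f)\cap A$, while $f$ maps $B_m\cap A_j$ into $B_{m-1}\cap A$. Also $\overline\partial\varphi_m=0$ almost everywhere on $B_m$.

The maps $\varphi_m$ all agree on $K_0$, so a subsequence converges to a quasiconformal map $\varphi$. It equals $\varphi_m$ on $B_m$, and therefore $\overline\partial\varphi=0$ almost everywhere on $\bigcup_mB_m=\EC\setminus Z$. By Lemma \ref{disconnected}(3), $\varphi$ is a M\"obius map. The identity $f'\circ\varphi=\varphi\circ f$ holds on $\EC\setminus Z$, and hence everywhere.
\end{proof}

Propositions \ref{surgery} and \ref{rigid} prove Theorem \ref{main}(2).

\begin{proof}[Proof of Theorem \ref{main}\textup{(3)}]
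Let $g^t$, $t\in\mathbb D$, be admissible chains of one type whose coefficients are holomorphic in $t$. Let $f$ realize $g^0$ by means of $\psi$. Since no critical point escapes, the B\"ottcher coordinates give a holomorphic motion of the periodic ends which conjugates $g^0$ to $g^t$. It lifts to the other ends. By S{\l}odkowski's theorem \cite{Sl}, a holomorphic motion over $\mathbb D$ of a subset of $\EC$ extends to $\EC$. We obtain a holomorphic motion $H_t$ of $X$ with $H_0=\mathrm{id}$, $H_t(K(g^0))=K(g^t)$, and $H_t\circ g^0=g^t\circ H_t$ off $K(g^0)$. Each $H_t$ is quasiconformal, and its Beltrami coefficient is holomorphic in $t$ \cite{BR}.

Define $G_t=(H_t\circ\psi)^{-1}\circ g^t\circ(H_t\circ\psi)$ near $K(f)$, and $G_t=f$ off $K(f)$. The two definitions agree where both apply, so $G_t$ is quasiregular. Let $\mu_t$ be the Beltrami coefficient of $H_t\circ\psi$ on $K(f)$. Spread it to the iterated preimages of $K(f)$ by the first entry maps of $f$, and put $\mu_t=0$ on $Z$. Then $\mu_t$ is $G_t$-invariant and holomorphic in $t$. Let $\varphi_t$ be the normalized solution of the Beltrami equation, which is also holomorphic in $t$. The map $f_t=\varphi_t\circ G_t\circ\varphi_t^{-1}$ is rational, and it lies in $\MN_d$ as in Step 3 above.

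We have $f_t(\varphi_t(z))=\varphi_t(f(z))$ for $z\in A_1$. These equations at $2d+1$ points form a linear system for the coefficients of $f_t$. The system is holomorphic in $t$ and has a one-dimensional space of solutions, so $f_t$ is holomorphic in $t$. The map $H_t\circ\psi\circ\varphi_t^{-1}$ is a hybrid equivalence from $f_t$ to $g^t$. The given logarithm at $t=0$ can be continued in $t$. The corresponding twists are continuous in $t$ and lie in $2\pi\ii\Z$, so they vanish. Thus $f_t$ realizes $g^t$.

A map in $\MN_d$ is hyperbolic exactly when its chain is hyperbolic, since all its critical points lie in $K(f)$. A chain of a given type has $2d+1$ coefficients. The hyperbolic admissible chains form an open set, because the critical points and the curve in (A2) stay in attracting basins under perturbation. Up to equivalence, we may center the two polynomials which define $g_0$ and $g_n$ and take $c_1=1$. Only finitely many equivalences then remain. So the hyperbolic classes of admissible chains form a complex orbifold of dimension $2d-2$.

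The map from this orbifold to the moduli space of rational maps of degree $d$ is holomorphic by the first part of the proof and Hartogs' theorem, since the moduli space is an affine variety. It is injective by Theorem \ref{main}(1). An injective holomorphic map between normal complex spaces of the same pure dimension is biholomorphic onto an open set (see \cite{GR}). This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Topological conjugacy on the Julia sets}\label{sec-topo}

For a given type, let $\Sigma_n=\{1,\dots,n\}^{\mathbb N}$, let $\varsigma$ be the shift, and define
\[
T:\Sigma_n\times\mathbb S^1\to\Sigma_n\times\mathbb S^1,\qquad T(\omega,x)=(\varsigma\omega,x^{e_{\omega_1}}).
\]
Let $f\in\MN_d$ have this type, and suppose that $K_0$ and $K_n$ are locally connected. Then so are all the $K_j$, since they are components of preimages under a branched covering. By Lemma \ref{disconnected}(1), the assumption holds if the periodic Julia components are locally connected. We shall compare $f$ with $T$.

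By Carath\'eodory's theorem, $\pi$ extends continuously to the closed strip $\overline S$. The maps $\Phi_j=F_j^{-1}$ extend to continuous maps $\overline S\to\overline S$. For a side of $S$ which is sent towards $\pi^{-1}(K_i)$ with $0<i<n$, this follows from Carath\'eodory's theorem. For a side which is sent to a side of $S$, it follows by reflection. We have $f\circ\pi\circ\Phi_j=\pi$ and $\Phi_j(\zeta+2\pi\ii e_j)=\Phi_j(\zeta)+2\pi\ii$. Hence $\Phi_j$ is uniformly continuous, and $|\Phi_j(\zeta)-\zeta/e_j|\leq C_0$ for a constant $C_0$.

For a word $w=w_1\cdots w_m$, put $\Phi_w=\Phi_{w_1}\circ\dots\circ\Phi_{w_m}$ and $e_w=e_{w_1}\cdots e_{w_m}$. Since $|e_j|\geq2$, induction gives
\begin{equation}\label{coarse}
|\Phi_w(\zeta)-\zeta/e_w|\leq2C_0\qquad(\zeta\in\overline S).
\end{equation}
Put $\iota(0)=1$ and $\iota(n)=n$. The two sequences $(\iota(j),\iota(\sigma(j)),\iota(\sigma^2(j)),\dots)$ with $j\in\{0,n\}$, and their initial segments, will be called \textit{extreme}. They are the itineraries of the two sides of $S$. A word of length at least two is extreme if and only if all its pairs of consecutive letters are extreme.

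\begin{lema}\label{shrink}
For every $R>0$, the distance $|\Phi_w(\zeta)-\Phi_w(\zeta')|$ tends to $0$ as the length of $w$ tends to infinity, uniformly for $\zeta,\zeta'\in\overline S$ with $|\zeta-\zeta'|\leq R$.
\end{lema}

\begin{proof}
A holomorphic map from a vertical strip into a closed substrip of another one contracts the hyperbolic metrics by a factor $\kappa<1$. On a closed substrip, the hyperbolic and Euclidean metrics are comparable. We use this in two ways.

(i) If $w$ is a pair which is not extreme, then $\Phi_w(\overline S)$ lies in a closed substrip of $S$. So $\Phi_w$ contracts the hyperbolic metric of $S$ by $\kappa$. It is also uniformly continuous from the Euclidean metric of $\overline S$ to the hyperbolic metric of $S$.

(ii) Let $S^0=\{-L<\re\zeta<L\}$ and $S^n=\{0<\re\zeta<2L\}$. For $j\in\{0,n\}$, the map $\Phi_{\iota(j)}$ extends by reflection to a holomorphic map from $S^{\sigma(j)}$ into a closed substrip of $S^j$. So for an extreme word $w$ of length $m$,
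\[
|\Phi_w(\zeta)-\Phi_w(\zeta')|\leq C\kappa^m|\Phi_{w_m}(\zeta)-\Phi_{w_m}(\zeta')|.
\]

The family of all the $\Phi_w$ is uniformly equicontinuous on $\overline S$. Indeed, for extreme words and single letters this follows from (ii) and uniform continuity. Any other word is $w'w''w'''$, where $w''$ is its last non-extreme pair and $w'''$ is extreme or has length at most one. Apply the case already treated to $w'''$, then (i) to $w''$, and then the Schwarz--Pick lemma to $w'$. It remains to note that the Euclidean metric of $S$ is at most a constant times the hyperbolic metric.

Now fix $\varepsilon>0$. By \eqref{coarse}, the images of $\zeta$ and $\zeta'$ under any $\Phi_v$ are at distance at most $R+4C_0$. By (ii) and equicontinuity, there is $N\geq2$ such that $|\Phi_w(\zeta)-\Phi_w(\zeta')|<\varepsilon$ whenever $w$ contains an extreme subword of length $N$. Any other word of length $m$ contains $\lfloor m/N\rfloor$ disjoint non-extreme pairs. After the rightmost pair has been applied, the two points are at a bounded hyperbolic distance. Each of the other pairs contracts this distance by $\kappa$, and no letter increases it. So the final Euclidean distance is less than $\varepsilon$ when $m$ is large.
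\end{proof}

\begin{prop}\label{model}
There is a continuous surjection $\Pi:\Sigma_n\times\mathbb S^1\to J(f)$ with $\Pi\circ T=f\circ\Pi$, which is injective on the complement of countably many circles. If $K_0$ and $K_n$ are closed Jordan disks and $J(f)$ contains no critical point, then $\Pi$ is a homeomorphism.
\end{prop}

\begin{proof}
Write $\omega|m=\omega_1\cdots\omega_m$. For $t\in\mathbb R$, define
\[
P(\omega,t)=\lim_{m\to\infty}\Phi_{\omega|m}(\ii\,e_{\omega|m}t).
\]
By \eqref{coarse}, every term after the $m$-th has the form $\Phi_{\omega|m}(\zeta)$ with $|\zeta-\ii e_{\omega|m}t|\leq2C_0$. So the limit is uniform by Lemma \ref{shrink}, and $P$ is continuous. It satisfies $P(\omega,t+2\pi)=P(\omega,t)+2\pi\ii$ and
\begin{equation}\label{functional}
P(\omega,t)=\Phi_{\omega_1}\big(P(\varsigma\omega,e_{\omega_1}t)\big),\qquad|P(\omega,t)-\ii t|\leq2C_0.
\end{equation}
Hence $\Pi(\omega,e^{\ii t})=\pi(P(\omega,t))$ is well defined, and $\Pi\circ T=f\circ\Pi$. The $m$-th term in the limit projects into $f^{-m}(\partial A)$, so the image of $\Pi$ lies in $J(f)$.

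Let $z\in J(f)$. Since $J(f)\subset f^{-m}(\overline A)$, we can write $z=\pi(\Phi_w(\zeta))$ with $w$ of length $m$ and $\zeta\in\overline S$. Choose $\omega$ beginning with $w$, and $t$ with $e_wt=\operatorname{Im}\zeta$. By \eqref{functional}, $P(\omega,t)=\Phi_w(\zeta')$ with $|\zeta'-\zeta|\leq2C_0+L$. Letting $m\to\infty$ and using Lemma \ref{shrink}, we see that $z$ lies in the closure of the image of $\Pi$. This image is compact, so $\Pi$ is surjective.

Discard the countably many $\omega$ for which some $\varsigma^m\omega$ is extreme. Every remaining $\omega$ contains infinitely many non-extreme pairs, so all the points $P(\varsigma^m\omega,t)$ lie in the open strip $S$. Suppose that $\Pi(\omega,e^{\ii t})=\Pi(\omega',e^{\ii t'})$ for two remaining sequences. After changing $t'$ by a multiple of $2\pi$, we have $P(\omega,t)=P(\omega',t')$. On $S$ the maps $\Phi_j$ are injective and have disjoint images. By \eqref{functional} and induction, $\omega=\omega'$ and $|e_{\omega|m}(t-t')|\leq4C_0$ for every $m$. Thus $t=t'$.

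Under the last hypothesis of the proposition, $\overline A$ is a closed annulus without critical values. Then $\pi:\overline S\to\overline A$ is a covering, and the $\overline{A_j}$ are disjoint closed annuli which cover $\overline A$. So the $\Phi_j$ are injective on $\overline S$ and have disjoint images. The same argument now applies to all $\omega$, and $\Pi$ is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circles}]
The implications (e)$\Rightarrow$(a)$\Rightarrow$(b) are clear. For (b)$\Rightarrow$(c) we argue as in \cite[Lemma 3.1]{QYY1}. Near a critical point in $J(f)$, the preimage of an arc of $J(f)$ passing through the critical value would be a star with at least four arms. No Jordan curve contains such a star.

Assume (c). By Proposition \ref{annulus}, $f$ belongs to $\MN_d$, so it realizes an admissible chain. By Lemma \ref{disconnected}(1), each periodic member of $\{K_0,K_n\}$ is a closed Jordan disk. A non-periodic member is a full component of the preimage of the other one, whose boundary contains no critical value. So it is a closed Jordan disk too. The critical points lie in $K(f)\setminus J(f)$, which is the interior of $K(f)$. The hybrid equivalence transfers these properties to the chain, and (d) follows.

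Assume (d). Transferring the same properties back to $f$ and applying Proposition \ref{model}, we find that $f|_{J(f)}$ is conjugate to $T$. The map $f_{p,d_1,\dots,d_n}$ satisfies (a), and hence (d). Its type is $(p;d_1,\dots,d_n)$. Indeed, by \cite[\S2]{QYY1}, its Julia components are essential in a round annulus whose preimage consists of $n$ essential annuli with signed degrees $e_1,\dots,e_n$. So its restriction to the Julia set is also conjugate to $T$. This proves (e).

Finally, a permutation of the signed degrees only renames the symbols of $T$. Conversely, $T$ has exactly $n$ invariant components, namely the circles over the constant sequences. It acts on them with degrees $e_1,\dots,e_n$. The degree of a self-map of a circle is invariant under conjugacy, so the conjugacy class of $T$ determines this list up to order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
The sets $K(f)$ and $K(g)$ are homeomorphic, so Proposition \ref{model} applies to $f$. We have just shown that $f_{p,d_1,\dots,d_n}$ is conjugate to $T$ on its Julia set. The composition of this conjugacy with $\Pi$ has the required properties.
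\end{proof}

\end{document}
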